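# A Short Analysis of Counting Distinct Elements Under Person-Level Differential Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

Knop and Steinke gave a differentially private algorithm that estimates the number of distinct elements in a dataset when each person may hold arbitrarily many items. We give a simpler proof of their main theorem, for the same algorithm.

The algorithm selects a contribution bound and then adds noise proportional to it. Most of the original accuracy proof is spent showing that the selected bound is not too large. We avoid this step, and also the utility theorem for the selection mechanism, by multiplying two probability estimates whose exponents cancel. The resulting guarantee is stronger: one error term disappears and the failure probability is halved.

## 1 Introduction

Suppose we want to publish the size of the vocabulary used in a collection of private messages. Differential privacy (DP) [DMNS06] asks that the published number reveal little about any one author. The usual remedy is noise proportional to the largest effect that one person can have. Here that effect is unbounded, since one author may use any number of new words.

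Formally, a dataset is a tuple $D=(u_1,\dots,u_n)$, where person $p$ holds a finite subset $u_p$ of a universe $\Omega$. Its size is $|D|:=\sum_p|u_p|$ and its distinct count is $\mathrm{DC}(D):=|\bigcup_p u_p|$. Knop and Steinke [KS23] compute a private lower confidence bound on $\mathrm{DC}(D)$ from the truncated counts

$$
\mathrm{DC}(D;\ell):=\max\Big\{\Big|\bigcup_p v_p\Big| \;:\; v_p\subseteq u_p \text{ and } |v_p|\le \ell \text{ for all } p\Big\}\le \mathrm{DC}(D).
$$

They choose $\ell$ with the generalized exponential mechanism (GEM) of Raskhodnikova and Smith [RS15], recalled in Section 3, and then add Laplace noise.

> **Algorithm 1: DPDistinctCount$(D;\ell_{\max},\varepsilon,\beta)$ [KS23]**
>
> 1. For each $\ell\in[\ell_{\max}]$, build a bipartite graph $G_\ell$. One side has $\min\{\ell,|u_p|\}$ copies of each person $p$, and the other side is $\bigcup_p u_p$. Each copy of $p$ is adjacent to every element of $u_p$.
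> 2. For each $\ell$, compute the size $\mu_\ell$ of a maximum matching in $G_\ell$, and set $q_\ell:=\mu_\ell-\frac{2\ell}{\varepsilon}\log\frac1{2\beta}$.
> 3. Draw $\hat\ell$ from GEM (Algorithm 2) with values $q_\ell$, sensitivities $\Delta_\ell=\ell$, and parameters $\eta=\varepsilon/2$ and $\beta$.
> 4. Return $(\hat\ell,\hat\nu)$, where $\hat\nu:=q_{\hat\ell}+\mathrm{Lap}(2\hat\ell/\varepsilon)$.

### 1.1 Our Contributions

We give a short proof of the following strengthening of [KS23, Theorem 1.1].

**Theorem 1.1 (Guarantees of the Knop–Steinke Algorithm).** *For every $\varepsilon>0$, $\beta\in(0,\frac12)$ and integer $\ell_{\max}\ge1$, Algorithm 1 has these four properties.*

- **Privacy:** *It is $\varepsilon$-DP.*
- **Lower bound:** *On every dataset $D$, we have $\mathbb P[\hat\nu\le\mathrm{DC}(D)]\ge1-\beta$.*
- **Upper bound:** *On every dataset $D$,*

$$
\mathbb P\left[\hat\nu\ge\max_{\ell\in[\ell_{\max}]}\left(\mathrm{DC}(D;\ell)-\frac{10\ell}{\varepsilon}\log\frac{\ell_{\max}}\beta\right)\right]\ge1-\beta. \tag{1}
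$$

- **Computational efficiency:** *It runs in time $O(|D|^{1.5}\ell_{\max}^2)$.*

The original statement differs only in (1). It has $1-2\beta$ in place of $1-\beta$, and $10\ell+18\ell_A^*$ in place of $10\ell$, where $\ell_A^*\in[\ell_{\max}]$ maximizes $\mathrm{DC}(D;\ell)-\frac\ell\varepsilon\log\frac1{2\beta}$. Both changes weaken the claim, so the original theorem follows.

For example, if nobody holds more than $\ell_*\in[\ell_{\max}]$ items, then $\mathrm{DC}(D;\ell_*)=\mathrm{DC}(D)$, and so

$$
\mathbb P\left[\mathrm{DC}(D)\ge\hat\nu\ge \mathrm{DC}(D)-\frac{10\ell_*}{\varepsilon}\log\frac{\ell_{\max}}\beta\right]\ge1-2\beta .
$$

The corresponding bound in [KS23] has constant $28$ and probability $1-3\beta$.

**The difficulty.** Privacy, the lower bound and the running time are routine, and our arguments for them are in substance those of [KS23, RS15]. The work lies in the upper bound, because the noise scale depends on the random index $\hat\ell$. The original proof has four steps:

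1. Invoke the utility theorem of GEM, itself derived from that of the exponential mechanism, to show that $q_{\hat\ell}$ is large.
2. Take a union bound with the Laplace tail. This leaves an error term proportional to $\hat\ell$.
3. Bound $\ell\mapsto\mathrm{DC}(D;\ell)$ above by a line of free slope $A/\varepsilon$ that touches it at $\ell_A^*$. Compare this with step 1 to get an inequality for $\hat\ell$.
4. Tune $A$, solve for $\hat\ell$, and substitute into step 2.

**The new argument.** We use none of these steps. Fix the target value $\tau$ that $\hat\nu$ should reach, and let $x_\ell$ be the margin $q_\ell-\tau$, suitably rescaled. The definitions of the two sampling steps give

$$
\mathbb P[\hat\ell=\ell]\le\frac{\beta}{\ell_{\max}}\,e^{x_\ell}
\qquad\text{and}\qquad
\mathbb P[\hat\nu<\tau\mid\hat\ell=\ell]\le e^{-x_\ell}.
$$

In words, a candidate can be likely to be selected only if it has enough margin to absorb its own noise. Multiplying the estimates shows that each candidate contributes at most $\beta/\ell_{\max}$ to the failure probability. The size of $\hat\ell$ never needs to be controlled.

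**Linear-time algorithm.** The argument uses no property of the numbers $q_\ell$, so it also applies to the greedy variant [KS23, Algorithm 2]. That variant starts with $S=\emptyset$ and runs $\ell_{\max}$ rounds. In each round, each person $p$ in turn adds to $S$ the lexicographically first element of $u_p\setminus S$, if there is one. The size of $S$ after round $\ell$ then replaces $\mu_\ell$ in Algorithm 1.

**Corollary 1.2 (Accuracy of the Greedy Variant).** *Take parameters as in Theorem 1.1, and suppose $\max_p|u_p|\le\ell_*$ for some $\ell_*\in[\ell_{\max}]$. With probability at least $1-\beta$, the greedy variant returns*

$$
\hat\nu\ge\mathrm{DC}(D)-\frac{10\ell_*}{\varepsilon}\log\frac{\ell_{\max}}\beta .
$$

Under the same hypothesis, [KS23, Theorem 1.2] has leading term $\frac12\mathrm{DC}(D)$. The corollary is a by-product and is not used for Theorem 1.1. Appendix A proves both results.

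## 2 Related Work

The closest work is that of Knop and Steinke [KS23]. The algorithms, the reduction to matching and the sensitivity bound are theirs. We know of no other earlier proof of their theorem.

Raskhodnikova and Smith [RS15] built GEM on the exponential mechanism of McSherry and Talwar [MT07]. They showed that the *true* value of the selected query reaches a certain threshold with probability at least $1-\beta$. Antonova, Laro, McMillan and Wolf [ALMW25] give a concise account of that derivation. Our Lemma A.2 shows that the *noisy* value reaches the same threshold with the same probability. The rearrangement of the normalized score in its proof comes from [RS15], and bounding a probability by an exponential is the familiar Chernoff device. What we add is to keep the exponential estimate for every candidate and cancel it against the Laplace tail.

GEM followed by Laplace noise is also used for node-private graph statistics, for instance by Kalemaj, Raskhodnikova, Smith and Tsourakakis [KRST23]. Liu and Talwar [LT19] recover GEM-type guarantees by sampling noisy scores until a random stopping time. Race-to-the-Top [DFYTM22] and the shifted inverse mechanism [FDY22] give further ways to estimate distinct counts privately. These works analyze other algorithms and do not give Theorem 1.1.

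## 3 Technical Background on Differential Privacy

Two datasets are *neighbors* if one is obtained from the other by deleting a person. A real-valued query has *sensitivity* $\Delta$ if its values on neighbors differ by at most $\Delta$. Logarithms are natural.

**Definition 3.1 (Differential Privacy [DMNS06]).** A randomized algorithm $M$ is $\varepsilon$-DP if $\mathbb P[M(D)\in E]\le e^\varepsilon\,\mathbb P[M(D')\in E]$ for all neighbors $D,D'$ and all measurable sets $E$.

The Laplace distribution $\mathrm{Lap}(b)$ has density $\frac1{2b}e^{-|y|/b}$. Hence, for $z\ge0$,

$$
\mathbb P[\mathrm{Lap}(b)>z]=\mathbb P[\mathrm{Lap}(b)<-z]=\tfrac12e^{-z/b}. \tag{2}
$$

We need only the definition of GEM.

> **Algorithm 2: Generalized Exponential Mechanism [RS15]**
>
> Input: values $q_1,\dots,q_m\in\mathbb R$, sensitivities $\Delta_1,\dots,\Delta_m>0$, and parameters $\eta>0$ and $\beta\in(0,1)$.
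>
> 1. Set $t:=\frac2\eta\log\frac m\beta$.
> 2. For $i\in[m]$, set $\displaystyle s_i:=\min_{j\in[m]}\frac{(q_i-t\Delta_i)-(q_j-t\Delta_j)}{\Delta_i+\Delta_j}$.
> 3. Return $i$ with probability $e^{\eta s_i/2}\big/\sum_ke^{\eta s_k/2}$.

The only outside result we use is the running time of the matching subroutine, which [KS23] also cites.

**Theorem 3.2 (Bipartite Matching [HK73]).** *A maximum matching in a bipartite graph with $N$ vertices and $K$ edges can be found in time $O((N+K)\sqrt N)$.*

For running times, comparing items, real arithmetic and drawing a random real number have unit cost. As is implicit in [KS23], the time bound assumes $|D|\ge1$ and does not charge for skipping empty records.

## Appendix A: Proofs

**Lemma A.1 (Value and Sensitivity of the Matching [KS23]).** *We have $\mu_\ell=\mathrm{DC}(D;\ell)$, and this query has sensitivity $\ell$.*

*Proof.* Given a matching, let $v_p$ be the set of elements matched to copies of $p$. These sets are feasible for $\mathrm{DC}(D;\ell)$, and their union has the size of the matching. Conversely, feasible sets $v_p$ can be made disjoint without changing their union, and then each $v_p$ can be matched to copies of $p$.

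Deleting a person removes at most $\ell$ copies from $G_\ell$, along with any elements left isolated. This lowers $\mu_\ell$ by an amount between $0$ and $\ell$. ∎

**Lemma A.2 (Selection Followed by Noise).** *Let $\hat\imath$ be the output of Algorithm 2, and let $\hat\nu:=q_{\hat\imath}+\mathrm{Lap}(\Delta_{\hat\imath}/\eta)$. Put $\tau:=\max_{j}(q_j-2t\Delta_j)$. Then $\mathbb P[\hat\nu<\tau]\le\beta$.*

*Proof.* Fix $j$ with $\tau=q_j-2t\Delta_j$, and set $x_i:=\frac\eta2\cdot\frac{q_i-\tau}{\Delta_i+\Delta_j}$. Using this $j$ in the definition of $s_i$ gives

$$
s_i\le\frac{(q_i-t\Delta_i)-(q_j-t\Delta_j)}{\Delta_i+\Delta_j}=\frac{q_i-\tau}{\Delta_i+\Delta_j}-t .
$$

An index $k$ that maximizes $q_k-t\Delta_k$ has $s_k=0$, so the normalizing sum in Algorithm 2 is at least $1$. Since $e^{-\eta t/2}=\beta/m$,

$$
\mathbb P[\hat\imath=i]\le e^{\eta s_i/2}\le\frac\beta m\,e^{x_i}. \tag{3}
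$$

We also have

$$
\mathbb P[\hat\nu<\tau\mid\hat\imath=i]\le e^{-x_i}. \tag{4}
$$

Indeed, if $q_i\le\tau$, the right side is at least $1$. If $q_i>\tau$, then by (2) the left side is $\frac12e^{-\eta(q_i-\tau)/\Delta_i}$, and $\eta(q_i-\tau)/\Delta_i\ge x_i$.

Multiplying (3) by (4) and summing over $i\in[m]$ gives $\mathbb P[\hat\nu<\tau]\le\beta$. ∎

*Proof of Theorem 1.1.*

**Privacy:** By Lemma A.1, $q_\ell$ has sensitivity $\ell$. Each fraction in the definition of $s_\ell$ therefore has sensitivity $1$, and so does their minimum $s_\ell$. The density of the output at $(\ell,y)$ is

$$
\frac{e^{\varepsilon s_\ell/4}}{\sum_ke^{\varepsilon s_k/4}}\cdot\frac{\varepsilon}{4\ell}\,e^{-\varepsilon|y-q_\ell|/(2\ell)} .
$$

On passing to a neighbor, the numerator and denominator of the first fraction each change by a factor of at most $e^{\varepsilon/4}$. The last exponential changes by a factor of at most $e^{\varepsilon/2}$. So the density changes by a factor of at most $e^\varepsilon$.

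**Lower bound:** Condition on $\hat\ell=\ell$. Since $\mu_\ell\le\mathrm{DC}(D)$, the event $\hat\nu>\mathrm{DC}(D)$ requires the noise to exceed $\frac{2\ell}\varepsilon\log\frac1{2\beta}$. By (2), the noise does so with probability $\beta$.

**Upper bound:** Apply Lemma A.2 with $m=\ell_{\max}$, $\Delta_\ell=\ell$ and $\eta=\varepsilon/2$, and use $\mu_\ell=\mathrm{DC}(D;\ell)$. With probability at least $1-\beta$,

$$
\hat\nu\ge\max_{\ell\in[\ell_{\max}]}\left(\mathrm{DC}(D;\ell)-\frac{2\ell}\varepsilon\log\frac1{2\beta}-\frac{8\ell}\varepsilon\log\frac{\ell_{\max}}\beta\right). \tag{5}
$$

This implies (1), because $\frac1{2\beta}\le\frac{\ell_{\max}}\beta$.

**Computational efficiency:** Sorting identifies the distinct elements in time $O(|D|\log|D|)$. Each of the $\ell_{\max}$ graphs has at most $2|D|$ vertices and $\ell_{\max}|D|$ edges. By Theorem 3.2, building it and finding a maximum matching takes time $O(|D|^{1.5}\ell_{\max})$. Running Algorithm 2 as written takes time $O(\ell_{\max}^2)$. The total is $O(|D|^{1.5}\ell_{\max}^2)$. ∎

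*Proof of Corollary 1.2.* Suppose that $u_p\not\subseteq S$ after round $\ell_*$. Then person $p$ added a different element of $u_p$ in each round and still has one left, contradicting $|u_p|\le\ell_*$. Hence $|S|=\mathrm{DC}(D)$ after round $\ell_*$. Lemma A.2 gives (5) with the greedy counts in place of $\mathrm{DC}(D;\ell)$, and taking $\ell=\ell_*$ proves the claim. ∎
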